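\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\inte{\operatorname{int}}
\def\Emb{\operatorname{Emb}}
\def\setminus{\smallsetminus}

\begin{document}

\title{Light bulb smoothing by engulfing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cha and Kim proved that a locally flat surface in a smooth 4-manifold is topologically isotopic to a smooth surface whenever it has a smooth geometric dual.
We give a short proof without finger moves, Whitney disks or tubing.
From topological 4-manifold theory it takes only the existence of normal bundles and of almost smooth structures.
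The rest is general position for curves.
\end{abstract}

\maketitle

\section{Introduction and main results}

In dimension four, a locally flat surface need not be isotopic to a smooth one.
Examples are the slice disks of knots which are topologically but not smoothly slice.
Cha and Kim discovered that a dual sphere rules out this behavior, and they made this the basis of several results in which the smooth and topological classifications of surfaces agree.
The purpose of this paper is to give a simpler proof of their main theorem~\cite[Theorem~C]{CK}.

\begin{theoremalpha}[Light bulb smoothing]
\label{theorem:smoothing}
Let $M$ be a smooth 4-manifold, and let $R\subset M$ be a topological surface, with or without boundary, which has a smooth geometric dual~$G$.
Then every neighborhood of $R\cup G$ supports a topological ambient isotopy that carries $R$ to a smooth surface.
The isotopy can be chosen to be the identity near~$G$.
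\end{theoremalpha}

We use the following conventions.
Surfaces are compact, connected and, unless stated otherwise, properly embedded.
A topological surface is locally flat, and smooth near its boundary.
A \emph{smooth geometric dual} for $R$ is a smooth sphere $G$ with a smooth tubular neighborhood $G\times\R^2$ which meets $R$ in a single fiber $z\times\R^2$, as in~\cite[Section~2]{CK}.
Ambient isotopies start at the identity and have compact support in the interior.
Nothing is assumed to be orientable.
A pair $(X,U)$ is \emph{2-connected} if every map $(D^k,\partial D^k)\to(X,U)$ with $k\le 2$ is homotopic rel boundary to a map into~$U$.

\subsection{Smoothing by engulfing}

We deduce Theorem~\ref{theorem:smoothing} from an elementary fact about smooth surfaces.

\begin{theoremalpha}[Light bulb engulfing]
\label{theorem:engulfing}
Let $R$ be a smooth surface with a smooth geometric dual $G$ in a smooth 4-manifold~$W$.
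Let $U\subset W$ be an open set containing $G\cup\partial R$ such that $(W\setminus G,U\setminus G)$ is 2-connected.
Then a smooth ambient isotopy, equal to the identity near~$G$, carries $R$ into~$U$.
\end{theoremalpha}

The deduction goes as follows.
The surface $R$ of Theorem~\ref{theorem:smoothing} is already smooth near $R\cap G$, and the rest of it lies in a thickened graph~$N$.
We change the smooth structure inside $N$, at the cost of one puncture, so that $R$ becomes smooth.
Disks can be homotoped off a thickened graph, so Theorem~\ref{theorem:engulfing} moves $R$ out of~$N$.
Outside $N$ the smooth structure has not changed, and we are done.

Theorem~\ref{theorem:engulfing} holds because surgery on $G$ gives $R$ a free boundary circle.
The surface then shrinks to a graph, and only the motion of this circle needs attention.

\subsection{Relation to earlier work}

The proof in~\cite{CK} has three ingredients.
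The first is the existence of normal bundles.
The second is Quinn's theorem that a surface can be made smoothly immersed by topological finger moves~\cite[8.1A]{FQ}, adapted to hold relative to~$G$.
The third is a lemma of Gabai~\cite[Lemma~5.1]{Gabai-spheres}, which tubes away the new double points without changing the isotopy class.

We keep the first ingredient and use neither of the others.
In their place we quote only that a compact connected 4-manifold is smoothable away from a point.
This also rests on the work of Freedman and Quinn, so the foundations are the same; some input of that depth is to be expected, since Theorem~\ref{theorem:smoothing} provides $R$ with a normal bundle.
The gain is that the two quoted theorems merely supply a smooth structure.
The isotopy itself comes from Theorem~\ref{theorem:engulfing}, which is proved here in full.

Several of the ideas have earlier sources.
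Choosing a smooth structure to suit a given surface is a standard device; see~\cite{KPRT} and~\cite[Lemma~7.4]{CK}.
Daher and Powell~\cite{DP} treat 3-manifolds in 5-manifolds by first making them smooth in some structure and then comparing structures.
Trading a dual sphere for a free boundary is the method of Kosanovi\'c and Teichner~\cite{KT}, who credit the underlying trick to Cerf.
The analysis of two-parameter families of curves goes back to Dax~\cite{Dax}, and the lassos in Lemma~\ref{lemma:circle} are the spinning loops of~\cite{BG} and~\cite[Theorem~0.3]{Gabai-disks}.
That lemma is close to the result of Arone and Szymik that the homotopy 1-type of the space of circles in a 4-manifold does not depend on the smooth structure~\cite[Corollary~5.1]{AS}.
We are not aware of an earlier appearance of Theorem~\ref{theorem:engulfing}, or of its use for smoothing.
The sequel~\cite{CK2} compares smooth and topological families of arcs, but it takes Theorem~\ref{theorem:smoothing} as an input.

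Section~\ref{section:smoothing} derives Theorem~\ref{theorem:smoothing} from Theorem~\ref{theorem:engulfing}, and Section~\ref{section:engulfing} proves Theorem~\ref{theorem:engulfing}.

\section{Light bulb smoothing: proof of Theorem~\ref{theorem:smoothing}}
\label{section:smoothing}

Here are the two results that we quote.

\begin{theorem}[Normal bundles {\cite[9.3]{FQ}}]
\label{theorem:normal-bundle}
Let $R$ be a topological surface in a smooth 4-manifold, and suppose that $R$ is smooth near a closed set $C\subset R$ containing~$\partial R$.
Then $R$ has an open neighborhood which is a vector bundle with zero section~$R$, and which is a smooth tubular neighborhood over a neighborhood of~$C$.
\end{theorem}

\begin{theorem}[Almost smoothing {\cite[Corollary~2.2.3]{Quinn}, \cite[8.2]{FQ}}]
\label{theorem:almost-smooth}
Let $Y$ be a compact connected topological 4-manifold and $p$ an interior point.
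Every smooth structure on $\partial Y$ extends to $Y\setminus p$.
\end{theorem}

Let $M$, $R$ and $G$ be as in Theorem~\ref{theorem:smoothing}.
We replace $M$ by an open neighborhood of $R\cup G$ inside the prescribed one, which takes care of the support condition.
Denote the smooth structure of $M$ by~$\sigma$, and let $z$ be the point $R\cap G$.

The surface $R$ is $\sigma$-smooth near $\partial R\cup z$.
Let $R_0$ be obtained from $R$ by deleting a small open collar of $\partial R$ and a small open disk about~$z$.
Deleting smaller ones gives a subsurface $R_1$ with $R_0\subset\inte R_1$.
Theorem~\ref{theorem:normal-bundle} provides a normal bundle $V$ of $R$ which is a $\sigma$-smooth tubular neighborhood near the closure of $R\setminus R_0$.
Surfaces and vector bundles over them are smoothable, also in the relative sense.
So $V$ has a smooth vector bundle structure $\tau$ which agrees with $\sigma$ over $R\setminus R_0$.

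Choose a $\tau$-smooth fiber metric, scaled so that the closed disk bundle $N$ of radius~2 over $R_1$ misses~$G$.
Put $U=M\setminus N$, an open set containing $G\cup\partial R$.

\begin{lemma}
\label{lemma:new-structure}
For some $p\in\inte N\setminus R$, the manifold $W=M\setminus p$ has a smooth structure $\rho$ which equals $\sigma$ on $U$ and in which $R$ is smooth.
\end{lemma}

\begin{proof}
Let $N_0$ and $Z$ be the closed unit disk bundle and the unit circle bundle over~$R_0$, and let $V_0$ be the open unit disk bundle over~$R$.
The open sets $M\setminus N_0$ and $V_0$ have union $M\setminus Z$, and they overlap only over $R\setminus R_0$.
Hence $\sigma$ on the first and $\tau$ on the second define a smooth structure on $M\setminus Z$.
It equals $\sigma$ on~$U$, and it makes $R$ smooth.

The compact connected set $Z$ lies in the open set $\inte N\setminus R$.
It has a compact connected neighborhood $Y$ there whose boundary is a smooth hypersurface of $M\setminus Z$: use a regular level of a bump function equal to 1 near~$Z$.
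Keep the structure outside $Y$, and extend it from $\partial Y$ to $Y\setminus p$ by Theorem~\ref{theorem:almost-smooth}.
\end{proof}

\begin{lemma}
\label{lemma:2-connected}
The pair $(W\setminus G,U\setminus G)$ is 2-connected.
\end{lemma}

\begin{proof}
Since $R_1$ is connected and has nonempty boundary, $N$ is a regular neighborhood of a graph in $(V,\tau)$.
A map $(D^k,\partial D^k)\to(W\setminus G,U\setminus G)$ with $k\le2$ can be perturbed off this graph, because $k+1<4$, and then pushed out of~$N$.
This homotopy changes the map only near $N$, so it fixes $\partial D^k$ and misses~$G$.
Its domain has dimension at most~3, so it can also be made to miss~$p$.
\end{proof}

Since $\rho=\sigma$ near $G$, the sphere $G$ is a smooth geometric dual for $R$ in $(W,\rho)$.
By Theorem~\ref{theorem:engulfing}, there is a $\rho$-smooth ambient isotopy $g_t$ of $W$, equal to the identity near $G$, with $g_1(R)\subset U$.
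It has compact support, so it extends to a topological ambient isotopy of~$M$.
The surface $g_1(R)$ is $\rho$-smooth and lies in $U$, where $\rho=\sigma$.
It is therefore $\sigma$-smooth, which proves Theorem~\ref{theorem:smoothing}.
\qed

\begin{remark}
Two variants of the hypothesis reduce to the one above.
A dual lying in $\partial M$ can be pushed slightly into the interior, along a smooth collar in which $R$ is a product.
If $R$ and $G$ are only known to be transverse in a topological chart, that chart gives a normal bundle of $G$ near $z$ having $R$ as a fiber.
Extension and uniqueness of normal bundles~\cite[9.3]{FQ} then give an isotopy, supported near $G$, after which $R$ meets a smooth tubular neighborhood of $G$ in a fiber.
\end{remark}

\section{Light bulb engulfing: proof of Theorem~\ref{theorem:engulfing}}
\label{section:engulfing}

Everything in this section is smooth.
We use general position and the isotopy extension theorem, including its version with parameters~\cite{Palais}.

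\subsection{Engulfing curves}

In this subsection $X$ is a 4-manifold, and $U\subset X$ is an open set such that $(X,U)$ is 2-connected.
Circles and the interiors of arcs lie in $\inte X$.

\begin{lemma}
\label{lemma:graph}
Let $\Gamma\subset X$ be a finite graph whose vertices lie in~$U$.
Then an ambient isotopy carries $\Gamma$ into $U$ and fixes every edge that already lies in~$U$.
\end{lemma}

\begin{proof}
Treat the remaining edges one at a time.
Each is homotopic into $U$, relative to short end segments.
A generic such homotopy is an isotopy which avoids the rest of $\Gamma$, because $1+1+1<4$.
Extend it to an ambient isotopy fixing the rest of~$\Gamma$.
\end{proof}

\begin{lemma}
\label{lemma:circle}
Every path in $\Emb(S^1,X)$ with endpoints in $\Emb(S^1,U)$ is homotopic rel endpoints to a path in $\Emb(S^1,U)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the path and $f$ its initial point.
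Call a loop of embeddings based at $e\in\Emb(S^1,X)$ \emph{local} if there are a 4-ball $B$, meeting $e(S^1)$ in two neat arcs, and a compact set $C\subset\inte B$, such that every curve of the loop lies in $e(S^1)\cup C$.

\smallskip
\emph{A local loop based at $f$ is homotopic to a loop in $\Emb(S^1,U)$.}
By general position, arcs in a 4-ball are unknotted and unlinked.
So we may identify $\inte B$ with $\R^4$ in such a way that the two arcs become parallel lines.
Join them by a perpendicular segment~$a$.
By Lemma~\ref{lemma:graph}, an ambient isotopy $\alpha_s$ fixes $f(S^1)$ and carries $a$ into~$U$.
Squeezing a large compact part of $\R^4$ toward $a$ gives an ambient isotopy $\kappa_s$ which preserves the two lines and carries $C$ into the neighborhood $\alpha_1^{-1}(U)$ of~$a$.
Then $\alpha_s\kappa_s$ moves the whole loop into~$U$.
Meanwhile the base curve is only reparametrized, so it stays in~$U$, and the assertion follows.

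\smallskip
\emph{The path $\gamma$ is homotopic to a product of local loops based at $f$ and a path in $\Emb(S^1,U)$.}
Viewed as a map of an annulus, $\gamma$ is homotopic rel boundary to a map into $U$, by 2-connectivity.
Regard the homotopy as a family of maps $f_w\colon S^1\to X$, $w\in D^2$, which is $\gamma$ on the lower semicircle and has images in $U$ on the upper one.
Make the family generic, keeping $\gamma$ fixed.
Among maps $S^1\to X$, having a double point is a condition of codimension~2.
Having a zero of the derivative, or more than one double pair, has codimension at least~3.
So $f_w$ is an embedding except at finitely many interior parameters, where it is an immersion with exactly one double point.
It follows that $\gamma$ is homotopic to a product of lassos $\beta\lambda\beta^{-1}$, followed by the upper path.
Here $\beta$ is a path of embeddings starting at $f$, and $\lambda$ is an arbitrarily small loop around an exceptional parameter.

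Consider one lasso, and let $f^*$ be the singular curve that it encircles.
Take a small ball $B$ about the double point, meeting $f^*$ in two arcs.
Let $\chi\colon S^1\to[0,1]$ be supported in the preimage of $\inte B$ and equal to 1 near the two preimages of the double point.
Write each curve of $\lambda$ as $\exp\xi$ for a small vector field $\xi$ along $f^*$, and deform $\xi$ linearly to~$\chi\xi$.
A curve $C^1$-close to $f^*$ is an immersion, and it can cross itself only near those two preimages, where nothing changes.
Thus the deformation passes through embeddings.
After adding the track of the base curve to $\beta$, we may assume that $\lambda$ is local.

Now choose an ambient isotopy $\psi_s$ with $\psi_s f=\beta_s$.
The free homotopy $\psi_s\psi_1^{-1}\lambda$ moves its base curve along~$\beta$.
Hence $\beta\lambda\beta^{-1}$ is homotopic to $\psi_1^{-1}\lambda$, which is a local loop based at~$f$.

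\smallskip
The two assertions together prove the lemma.
\end{proof}

\subsection{Trading the dual for a free boundary}

Let $W$, $R$, $G$ and $U$ be as in Theorem~\ref{theorem:engulfing}.
Identify $G$ with the unit sphere in $\R^3$, and glue $\R^3\times S^1$ to $W\setminus G$ by the diffeomorphism
\[
G\times(\R^2\setminus 0)\longrightarrow(\R^3\setminus 0)\times S^1,
\qquad
(x,re^{i\theta})\longmapsto(rx,e^{i\theta}).
\]
This surgery replaces the sphere $G$ by the circle $c=0\times S^1$.
Put
\[
X=(W\setminus G)\cup c,\qquad U'=(U\setminus G)\cup c,\qquad F=(R\setminus z)\cup c.
\]
Near $c$, the set $F$ is the product of the ray through $z$ with $S^1$.
So $F$ is a compact connected surface with boundary $\partial R\sqcup c$, where $c$ lies in the interior of~$X$.
The set $U'$ is open, and $(X,U')$ is 2-connected because disks can be perturbed off~$c$.

An ambient isotopy of $X$ which is the identity near $c$ is also an ambient isotopy of $W$ which is the identity near~$G$.
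It thus suffices to find one that carries $F$ into~$U'$.
We do this in three steps.

\smallskip
\emph{Step 1: let $c$ move freely.}
Choose a graph $K\subset F\setminus c$, with vertices in $U'$, such that $F\setminus(K\cup\partial R)$ is a collar $c\times[0,1)$.
If $R$ is closed, $K$ is a wedge of circles based at a point of~$U'$; otherwise it is a union of disjoint arcs with ends on~$\partial R$.
By Lemma~\ref{lemma:graph}, an ambient isotopy $\alpha_t$ carries $K$ into~$U'$.
Pushing $c$ along the collar shrinks $F$ into the neighborhood $\alpha_1^{-1}(U')$ of $K\cup\partial R$, without moving points near~$\partial R$.
Extend this shrinking to an ambient isotopy and follow it by~$\alpha_t$.
We obtain an ambient isotopy $\phi_t$ with $\phi_1(F)\subset U'$.

\smallskip
\emph{Step 2: keep $c$ inside $U'$.}
The path of embeddings $\phi_t|_c$ begins and ends in~$U'$.
By Lemma~\ref{lemma:circle}, it can be deformed into $U'$ rel endpoints.
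Isotopy extension with parameters lifts this to a deformation of the path $\phi_t$ which leaves $\phi_0$ and $\phi_1$ unchanged.
So we may assume that $\phi_t(c)\subset U'$ for all~$t$.

\smallskip
\emph{Step 3: hold $c$ still.}
By compactness, $c$ has a closed tubular neighborhood $T$ with $\phi_t(T)\subset U'$ for all~$t$.
Extend $\phi_t|_T$ to an ambient isotopy $\psi_t$ supported in~$U'$, and put $g_t=\psi_t^{-1}\phi_t$.
Then $g_t$ is the identity on $T$, and
\[
g_1(F)=\psi_1^{-1}(\phi_1(F))\subset\psi_1^{-1}(U')=U'.
\]
This proves Theorem~\ref{theorem:engulfing}.
\qed

\end{document}
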